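\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}
\setlist[enumerate]{leftmargin=9mm,label={\rm(\roman*)}}
\setlist[itemize]{leftmargin=6mm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SO}{SO}
\newcommand{\Autz}{\Aut^{\circ}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
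\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\p}{\mathbb P}
\newcommand{\kk}{\mathbf k}
\newcommand{\bk}{\overline{\mathbf k}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Res}{\mathfrak R_{\CC/\R}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Forms of Mori fiber spaces by linear descent]{Forms of Mori fiber spaces with many symmetries, by linear descent}
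\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Terpereau and Zimmermann, of the real forms of the Mori fiber spaces that carry the maximal connected algebraic subgroups of $\Bir(\p^3_\CC)$. We let the Galois group act on spaces of sections, where Hilbert's Theorem 90 applies, and we prove rationality by solving linear equations. For the Umemura quadric fibrations the original statement needs corrections. We prove a corrected statement, in which one formula replaces the case-by-case count.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{What was known}
By work of Umemura \cite{Ume} and Mukai--Umemura \cite{MU}, revisited by Blanc--Fanelli--Terpereau \cite{BFTa,BFTb}, every maximal connected algebraic subgroup of $\Bir(\p^3_\CC)$ is conjugate to $\Autz(X)$ for a Mori fiber space $X$ in one of the following families. Each family is defined in the section that treats it.
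\[
\begin{array}{ll}
\text{Toric varieties} & \cF_a^{b,c},\ \cP_b,\ \cW_b,\ \cR_{(m,n)},\ \p^3,\ \p(1,1,1,2),\ \p(1,1,2,3)\\
\text{Umemura bundles and their contractions} & \cU_a^{b,c},\ \cV_b\\
\text{Schwarzenberger bundles} & \cS_b\\
\text{Umemura quadric fibrations} & \cQ_g\\
\text{Other Fano threefolds of rank }1 & Q_3,\ Y_5,\ X_{12}^{\rm MU}
\end{array}
\]

Terpereau and Zimmermann classified the forms of these threefolds in \cite[Theorems 1.7, 1.9 and 1.11]{TZ}, and so obtained maximal connected algebraic subgroups of $\Bir(\p^3_\R)$. Starting from the cones of curves and the connected groups found in \cite{BFTa,BFTb}, they compute $\Aut(X)$ for each family, and then study $H^1(\Gal,\Aut(X))$ through exact sequences. For real points and rationality they rely on Luna--Vust theory over $\R$ \cite{MJT}, on the theorems of Kuznetsov--Prokhorov on Fano threefolds \cite{KPa,KPb}, and on a criterion for conic bundles. Equivariant forms of several of these varieties are studied by Moulin \cite{Mou}, also through Luna--Vust theory.

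\subsection{What is done here}
We reprove the classification without these tools. The proof rests on four observations.
\begin{itemize}
\item A smooth rational point makes the Galois group act on the Cox ring. If this ring is polynomial, Hilbert 90 provides variables that the Galois group permutes. This treats the seven toric families together.
\item The bundles $\cU_a^{b,c}$ and $\cV_b$ come from a one-dimensional space of extensions, so they cannot be twisted.
\item The threefold $\cS_b$ with $b\geq2$ determines a rational normal curve, and $\cQ_g$ determines a conic and a double cover of $\p^1$. Real structures can be read on these curves.
\item On $Y_5$ and $X_{12}^{\rm MU}$, viewed as varieties of isotropic subspaces, the fibers of $U\mapsto U+U_0$ are cut out by affine-linear equations.
\end{itemize}
We use standard facts on Galois descent and Severi--Brauer varieties \cite{GS}, and Cox coordinates \cite{Cox}. Apart from the definitions of the families, the only specific input is the description of the two complex varieties $Y_5$ and $X_{12}^{\rm MU}$ and of their automorphism group, stated in Section~\ref{s:fano}. No result of \cite{TZ} is used.

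Several ingredients come from earlier work. The Cox ring normalized at a point is found in \cite[Section~1.4]{ADHL}, and its descent in \cite{CTS,DP}. Proposition~\ref{p:toric} is essentially part of Duncan's classification of forms of toric varieties \cite{Dun}, which he derives from the structure of their automorphism groups; we give a direct proof. Lemma~\ref{l:bundle} ends with the classical Noether--Deuring argument. The description of $\cU_a^{b,c}$ by an extension goes back to \cite{Ume}, and that of $\cS_b$ by secant lines is classical \cite{Sch}. The curve $w^2=g$ is attached to $\cQ_g$ in \cite{BFTb}, and lifting involutions from $\p^1$ is the usual way to study real hyperelliptic curves \cite{BCGG}. The map $U\mapsto U+U_0$ on $X_{12}^{\rm MU}$ is studied by Hitchin \cite[Section~8.1]{Hit}, and Kuznetsov--Prokhorov use the Grassmannian model to prove rationality in genus $12$ \cite[Section~5]{KPc}. Our proof of Proposition~\ref{p:fano} is an elementary version of that approach, for two particular varieties.

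\subsection{Statement of the main results}
All the threefolds above except $\cQ_g$ are defined over $\Q$. The form obtained by extending scalars is called \emph{trivial}; it is rational. We write $C$ for the real conic without real points, $\mathbb S^1$ for the circle group, and $\Res$ for Weil restriction.

\begin{theorem}[proved in Section~\ref{s:proofs}]\label{t:A}
Let $\kk$ be a field of characteristic zero.
\begin{enumerate}
\item Let $X$ be one of $\cP_b$, $\cR_{(m,n)}$, $\p^3$, $\cU_a^{b,c}$, $\cV_b$ with $b\geq2$, or $\cF_a^{b,c}$ with $a\geq1$ and $(b,|c|)\neq(0,a)$. Every $\kk$-form of $X$ with a $\kk$-point is trivial.
\item Every $\kk$-form of $\cW_b$, $\p(1,1,1,2)$ or $\p(1,1,2,3)$ is trivial.
\end{enumerate}
In particular, each of these varieties has exactly one rational $\kk$-form.
\end{theorem}

This contains \cite[Theorem~1.7]{TZ}. The parameters $(b,|c|)=(0,a)$ with $a\geq1$ do not occur in the list of maximal subgroups, and are also left out of \cite[Proposition~5.7]{TZ}. Part (ii) is stronger than the corresponding statements of \cite{TZ}, which concern rational forms of $\cW_b$ and real forms of the weighted projective spaces. The next result is \cite[Theorem~1.9]{TZ}.

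\begin{theorem}[proved in Section~\ref{s:proofs}]\label{t:B}\leavevmode
\begin{enumerate}
\item The real forms of $(\p^1)^3$ are the six pairwise non-isomorphic varieties $(\Res\p^1)^p\times(\p^1_\R)^q\times C^r$ with $2p+q+r=3$. They are rational for $r=0$ and have no real point for $r>0$. Their connected automorphism groups are $(\Res\PGL_2)^p\times\PGL_{2,\R}^q\times\SO_{3,\R}^r$.
\item Let $(b,c)\neq(0,0)$. If $b\neq|c|$, every real form of $\cF_0^{b,c}$ with a real point is trivial. If $b=|c|$, there is exactly one other form with a real point, called $\mathcal G_b$ for $c=-b$ and $\mathcal H_b$ for $c=b$. It is given by \eqref{e:theta} and is rational. The groups $\Autz(\mathcal G_b)$ and $\Autz(\mathcal H_b)$ are extensions of $\Res\PGL_2$ by $\GG_{a,\R}^{(b+1)^2}\rtimes\GG_{m,\R}$ and by $\mathbb S^1$, respectively.
\item The threefold $\cS_1$ has three real forms, with connected automorphism groups $\PGL_{3,\R}$ (the trivial form), $\PSU(1,2)$ and $\PSU(3)$. The first two are rational, and the third has no real point.
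\item For $b\geq2$, the threefold $\cS_b$ has two real forms, with automorphism groups $\PGL_{2,\R}$ (the trivial form) and $\SO_{3,\R}$. For $b$ odd the second is a Zariski locally trivial $\p^1$-bundle over $\p^2_\R$, hence rational. For $b$ even it has no real point.
\item The smooth quadric $Q_3$ has three real forms, the quadrics of signatures $(3,2)$, $(4,1)$ and $(5,0)$. Their automorphism groups are the corresponding special orthogonal groups. The first two are rational, and the third has no real point.
\item The spaces $\p(1,1,1,2)$ and $\p(1,1,2,3)$ have only the trivial real form.
\item Each of $Y_5$ and $X_{12}^{\rm MU}$ has two real forms, with automorphism groups $\PGL_{2,\R}$ (the trivial form) and $\SO_{3,\R}$. Both are rational.
\end{enumerate}
\end{theorem}

For the last family, let $g\in\CC[u_0,u_1]$ be a binary form of degree $2n\geq2$ that is not a square. Let $F^\pm$ be the group of regular and antiregular automorphisms of $\p^1_\CC$ that preserve the divisor of $g$, and let $F=F^\pm\cap\PGL_2(\CC)$. An antiregular involution $s$ of $\p^1_\CC$ is either a \emph{reflection}, whose fixed points form a circle, or \emph{antipodal}, without fixed points.

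Define a character $\psi$ of $F$ by $g\circ\varphi_0=\psi(\varphi)g$, where $\varphi_0\in\SL_2(\CC)$ lifts $\varphi$. For an antiregular involution $s\in F^\pm$, let $F_s$ be its centralizer in $F$. For $\varphi\in F_s$, put $\epsilon_s(\varphi)=-1$ if $s$ is a reflection and $\varphi$ exchanges the two sides of its circle, and $\epsilon_s(\varphi)=1$ otherwise. Finally, put
\[
\nu(s)=\begin{cases}2&\text{if }\psi=\epsilon_s^{\,n}\text{ on }F_s,\\ 1&\text{otherwise.}\end{cases}
\]

\begin{theorem}[proved in Section~\ref{s:proofs}]\label{t:C}\leavevmode
\begin{enumerate}
\item We have $\Aut(\cQ_g)\simeq\PGL_2\times\widehat F$, where $\widehat F$ is a central extension of $F$ by $\Z/2\Z$. The action on the base gives an exact sequence $1\to\PGL_2\times\Z/2\Z\to\Aut(\cQ_g)\to F\to1$. If $g$ has at least three distinct roots, $F$ is finite. Otherwise $F$ is $\GG_m\rtimes\Z/2\Z$ or $\GG_m$, according as the two roots have equal multiplicities or not.
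\item Every real form of $\cQ_g$ is fibered over $\p^1_\R$ or over $C$. The forms over $\p^1_\R$ are the pairwise non-isomorphic threefolds
\[
Z_h^\pm\colon\quad x_0^2\pm(x_1^2+x_2^2)=h(u_0,u_1)\,y^2,
\]
where $h$ runs over the real binary forms in the $\GL_2(\CC)$-orbit of $g$, modulo $\GL_2(\R)$. In particular they exist if and only if there is such an $h$, and then $\cQ_g\simeq\cQ_h$. Forms over $C$ have no real point. They exist if and only if $n$ is even and $F^\pm$ contains an antipodal involution.
\item Each $Z_h^-$ is rational. We have $\Autz(Z_h^-)\simeq\PGL_{2,\R}\times T$ and $\Autz(Z_h^+)\simeq\SO_{3,\R}\times T$. Here $T=1$ if $F$ is finite; otherwise $T$ is $\GG_{m,\R}$ or $\mathbb S^1$, according as the roots of $h$ are real or not.
\item Let $N$ be the number of classes $h$ in {\rm(ii)} and $N'$ the number of forms over $C$, so that $\cQ_g$ has $2N+N'$ real forms. Then $(N,N')=(1,0)$ if $F=\GG_m$, and $(N,N')=(3,0)$ if $F=\GG_m\rtimes\Z/2\Z$. If $F$ is finite, then
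\[
N=\sum_{s\ \mathrm{reflection}}\nu(s),\qquad N'=(1+(-1)^n)\sum_{s\ \mathrm{antipodal}}\nu(s),
\]
where $s$ runs over the antiregular involutions of $F^\pm$ up to conjugation by $F$.
\end{enumerate}
\end{theorem}

To compare with the table of \cite{TZ}, call $g$ \emph{standard} if it is real, $\psi=1$, and $F$ is one of the following groups: $A_l=\langle z\mapsto e^{2\pi i/l}z\rangle$; $D_l=\langle A_l,z\mapsto1/z\rangle$ with $l\geq2$; or a tetrahedral, octahedral or icosahedral subgroup $E_6,E_7,E_8$ of $\PSU(2)$ containing $z\mapsto-1/z$. This is the setting of the computations in \cite[Sections 9.2--9.3]{TZ}.

\begin{corollary}\label{c:table}
For $g$ standard, the pair $(N,N')$ is as follows.
\[
\begin{array}{|c|c|c|c|c|c|c|c|}\hline
F&A_l,\ l\text{ odd}&A_l,\ l\text{ even}&D_l,\ l\text{ odd}&D_l,\ l\text{ even}&E_6&E_7&E_8\\\hline
n\text{ even}&(2,0)&(4,0)&(4,0)&(6,4)&(2,4)&(4,4)&(2,4)\\\hline
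n\text{ odd}&(2,0)&(2,0)&(2,0)&(3,0)&(1,0)&(2,0)&(1,0)\\\hline
\end{array}
\]
\end{corollary}

\begin{remark}\label{r:corrections}
The three columns of \cite[Theorem~1.11]{TZ} count the $Z_h^-$, the $Z_h^+$ and the forms over $C$. That theorem is not correct as stated, and ours differs from it in the following points.
\begin{itemize}
\item The criterion ``$g$ is equivalent to a real binary form'' detects only the forms over $\p^1_\R$. For $n$ even there can be real forms although it fails (Example~\ref{x:existence}).
\item The count does not depend only on $F$ and the parity of $n$ (Example~\ref{x:quartic}).
\item For $n$ odd there is no form over $C$. The map $\mu_7$ used in \cite[Section~9.2]{TZ} to produce such forms then has square $y\mapsto-y$.
\item For $F=\GG_m\rtimes\Z/2\Z$ there are six forms and not four, as is in fact found in \cite[Section~9.4]{TZ}. For four of them the torus $T$ is not split.
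\end{itemize}
Like \cite{TZ}, we do not decide the rationality of $Z_h^+$; see \cite{CTP} for this problem. The separate results of \cite{TZ} on surfaces and on Sarkisov links are not considered here.
\end{remark}

\begin{corollary}\label{c:max}
Let $Z$ be a rational real projective threefold such that $\Autz(Z_\CC)$ is maximal among the connected algebraic subgroups of $\Bir(\p^3_\CC)$. Then $\Autz(Z)$ is maximal among those of $\Bir(\p^3_\R)$.
\end{corollary}

\section{Preliminaries}

\subsection{Notation}
The field $\kk$ has characteristic zero and $\Gamma=\Gal(\bk/\kk)$. A bar over a variety or a sheaf denotes extension of scalars to $\bk$. We write $\p(E)$ for the bundle of lines in $E$.

Given a $\kk$-form $Z$ of a projective variety $X$, we identify $\ov Z$ with $\ov X$. The resulting semilinear action of $\Gamma$ on $\ov X$ determines $Z$. It preserves the canonical class, intersection numbers, the nef cone and the dimensions $h^0$. In Picard rank two, any two non-proportional classes that are nef but not ample span the two edges of the nef cone, and so $\Gamma$ permutes their rays. By \emph{Hilbert 90} we mean that a $\bk$-vector space with a continuous semilinear action of $\Gamma$ is spanned by its invariant vectors.

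\subsection{Descent of the Cox ring}

\begin{lemma}\label{l:cox}
Let $Z$ be a normal projective $\kk$-variety with $\Cl(\ov Z)$ free of finite rank. Assume that $Z$ has a smooth $\kk$-point, or that $\Cl(\ov Z)$ is generated by divisors defined over $\kk$. Then the action of $\Gamma$ lifts to a continuous semilinear action on the Cox ring $R=\bigoplus_{\lambda\in\Cl(\ov Z)}R_\lambda$, with $\gamma R_\lambda=R_{\gamma\lambda}$. Moreover, every invariant class contains a divisor defined over $\kk$.
\end{lemma}

\begin{proof}
View $H^0(\ov Z,\cO(D))$ as a space of rational functions. In the second case, construct $R$ from divisors over $\kk$ whose classes form a basis; the action is then the one on rational functions.

Suppose that $p$ is a smooth $\kk$-point. Every class contains a divisor $D$ whose support avoids $p$. If $D'$ is another, there is a unique function $f$ with $\dv f=D-D'$ and $f(p)=1$, and multiplication by $f$ identifies $H^0(\cO(D))$ with $H^0(\cO(D'))$. By uniqueness, these identifications are transitive and compatible with products and with $\Gamma$. So they define $R_\lambda$, the ring $R$ and the action.

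If $\lambda$ is invariant, add to it a multiple of an ample divisor of $Z$ so that $R_\lambda\neq0$. By Hilbert 90, $R_\lambda$ has a nonzero invariant element, and its zero divisor is defined over $\kk$.
\end{proof}

\subsection{Real structures on the line}\label{ss:line}
For a complex projective variety $X$, let $\Aut^\pm(X)$ be the group of its regular and antiregular automorphisms. Real forms of $X$ correspond to \emph{real structures}, that is, antiregular involutions, up to conjugation by $\Aut(X)$.

An element of $\Aut^\pm(\p^1)$ lifts, uniquely up to sign, to a linear or antilinear map of $\CC^2$ whose matrix has determinant $1$. There are two classes of real structures on $\p^1$: the reflections, represented by complex conjugation, and the antipodal maps, represented by
\[
j(u_0,u_1)=(-\ov{u_1},\ov{u_0}).
\]
They give $\p^1_\R$ and $C$. Hence, whenever an action of $\Aut^\pm(\p^1)$ on $X$ identifies it with $\Aut^\pm(X)$, the variety $X$ has exactly two real forms, with automorphism groups $\PGL_{2,\R}$ and $\SO_{3,\R}$.

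Let $V_d$ be the space of binary forms of degree $d$. On $V_d$, the antilinear map induced by $j$ has square $(-1)^d$.

\section{Forms of the toric Mori fiber spaces}\label{s:toric}

The toric families, and the Hirzebruch surfaces, are defined by the following degrees of their Cox coordinates. In each block between semicolons, the coordinates are not all zero.
\[
\begin{array}{lll}
\cF_a^{b,c}&(a,b\geq0,\ c\in\Z)&(1,-b,0),(1,0,-c);\ (0,1,-a),(0,1,0);\ (0,0,1),(0,0,1)\\
\cP_b&(b\geq0)&(1,-b),(1,0);\ (0,1),(0,1),(0,1)\\
\cW_b&(b\geq2)&(1,1-2b),(1,0);\ (0,1),(0,1),(0,2)\\
\cR_{(m,n)}&(m\geq n\geq0)&(1,-m),(1,-n),(1,0);\ (0,1),(0,1)\\
\F_a&(a\geq0)&(1,-a),(1,0);\ (0,1),(0,1)
\end{array}
\]
For these varieties, and for $\p^r$, $\p(1,1,1,2)$ and $\p(1,1,2,3)$, the class group is the lattice of degrees, the Cox ring is the polynomial ring in the coordinates, and $-K$ is the sum of their degrees \cite{Cox}.

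\begin{proposition}\label{p:toric}
Let $X$ be one of these varieties, and let $Z$ be a $\kk$-form of $X$ that satisfies the hypothesis of Lemma~\ref{l:cox}. Then $\Gamma$ permutes the degrees of the coordinates, respecting multiplicities, and its action on $\Cl(\ov X)$ determines $Z$. If this action is trivial, so is $Z$.
\end{proposition}

\begin{proof}
Let $\mathfrak m=\bigoplus_{\lambda\neq0}R_\lambda$. The number of coordinates of degree $\lambda$ is $n_\lambda=\dim(\mathfrak m/\mathfrak m^2)_\lambda$, so $n_{\gamma\lambda}=n_\lambda$. Pick one $\lambda$ in each orbit of degrees. By Hilbert 90 for the stabilizer of $\lambda$, there are elements $t_{\lambda,1},\dots,t_{\lambda,n_\lambda}\in R_\lambda$ that are fixed by this stabilizer and give a basis of $(\mathfrak m/\mathfrak m^2)_\lambda$. Put
\[
t_{\gamma\lambda,i}=\gamma(t_{\lambda,i}).
\]
These elements generate $R$ by the graded Nakayama lemma. Their number is $\dim R$, so they are algebraically independent. Thus the graded ring $R$ with its Galois action depends only on the action on $\Cl(\ov X)$. So does $Z=\Proj\bigl(\bigoplus_{d\geq0}R_{dA}\bigr)^\Gamma$, where $A$ is any invariant ample class.
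\end{proof}

\begin{proposition}\label{p:ranktwo}
A $\kk$-form of $\p^r$, $\cP_b$, $\cR_{(m,n)}$, or $\F_a$ with $a\geq1$, is trivial if it has a $\kk$-point. Every $\kk$-form of $\cW_b$, $\p(1,1,1,2)$ or $\p(1,1,2,3)$ is trivial.
\end{proposition}

\begin{proof}
The action of $\Gamma$ on $\Cl(\ov X)$ is trivial. This is clear in rank one. In rank two, the classes $(0,1)$ and $(1,0)$ are semiample and not ample, so $\Gamma$ permutes them. It cannot exchange them, because they have different $h^0$. These dimensions are $3$ and $1+\binom{b+2}2$ for $\cP_b$, and they are $2$ and at least $3$ in the other cases. The varieties of the first assertion are smooth, so it follows from Proposition~\ref{p:toric}.

For the second, it suffices to show that the subgroup $\Lambda\subset\Cl(\ov X)$ of classes of divisors over $\kk$ is the whole group. It contains $K$. It also contains $h^0(\lambda)\lambda$ for each effective $\lambda$. Indeed, $|\lambda|$ descends to a Severi--Brauer variety of dimension $h^0(\lambda)-1$, which has a closed point of degree dividing $h^0(\lambda)$, and we can add up the corresponding conjugate divisors.

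Thus $\Lambda$ contains $3$ and $5$ for $\p(1,1,1,2)$, and $2$ and $7$ for $\p(1,1,2,3)$. For $\cW_b$, use the basis $\lambda=(1,1-2b)$, $\mu=(0,1)$. Then $\Lambda$ contains $\lambda$, $2\mu$ and $-K=2\lambda+(2b+3)\mu$.
\end{proof}

We write the coordinates of $\cF_a^{b,c}$ as $[x_0:x_1;y_0:y_1;z_0:z_1]$. For $a=0$ and $b=|c|\geq1$, the forms $\mathcal G_b$ and $\mathcal H_b$ are defined by the real structure
\begin{equation}\label{e:theta}
\theta[x_0:x_1;y;z]=\begin{cases}[\ov{x_0}:\ov{x_1};\ov z;\ov y]&\text{if }c=-b,\\ [\ov{x_1}:\ov{x_0};\ov z;\ov y]&\text{if }c=b.\end{cases}
\end{equation}

\begin{proposition}\label{p:rankthree}
Theorem~\ref{t:A}{\rm(i)} holds for $\cF_a^{b,c}$, and parts {\rm(i)} and {\rm(ii)} of Theorem~\ref{t:B} hold.
\end{proposition}

\begin{proof}
Let $\xi_i,\eta_i,\zeta$ be the degrees of $x_i,y_i,z_i$. Then
\[
\eta_1-\eta_0=a\zeta,\qquad\xi_1-\xi_0=b\eta_1-c\zeta.
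\]
Leave $(\p^1)^3$ aside. As $\cF_a^{0,0}\simeq\p^1\times\F_a\simeq\cF_0^{a,0}$, we may assume $(b,c)\neq(0,0)$, that is, $\xi_0\neq\xi_1$. Consider a form with a $\kk$-point. An element of $\Gamma$ that fixes $\zeta,\eta_0,\eta_1$ also fixes $\xi_1-\xi_0$, so it cannot exchange $\xi_0$ and $\xi_1$, and acts trivially on $\Cl(\ov X)$.

Let $a\geq1$ and $(b,|c|)\neq(0,a)$. Then $\zeta$ is the only repeated degree, and $(\eta_0,\eta_1)$ is the only ordered pair of degrees with difference $a\zeta$. So the action is trivial, and the form is trivial by Proposition~\ref{p:toric}.

Let $a=0$. The repeated degrees are $\eta=\eta_0=\eta_1$ and $\zeta$. An element that acts nontrivially must exchange them, and then $b\zeta-c\eta=\pm(b\eta-c\zeta)$. So either $c=-b$ and it fixes the $\xi_i$, or $c=b$ and it exchanges them. Over $\R$ there is therefore a nontrivial action only if $b=|c|$, and it is the action of $\theta$.

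In the birational coordinates $y_1/y_0$, $z_1/z_0$ and $w=x_1z_0^c/(x_0y_0^b)$, the map $\theta$ conjugates and exchanges the first two. It acts on the third by a reflection: $w\mapsto\ov w$ if $c=-b$, and $w\mapsto1/\ov w$ if $c=b$. So the form is birational to $\Res\p^1\times\p^1_\R$, which is rational.

An element of $\Autz(X)$ comes from a graded automorphism of the Cox ring. For reasons of degree, such an automorphism is linear on $y$ and on $z$, and sends $(x_0,x_1)$ to $(t_0x_0,t_1x_1+p(y,z)x_0)$ with $p$ of bidegree $(b,-c)$. So $\Autz(X)$ is an extension of $\PGL_2^2$ by the group of maps $w\mapsto tw+p$. Conjugation by $\theta$ exchanges the two factors $\PGL_2$. If $c=-b$, the $p$ form a space of dimension $(b+1)^2$ and $t$ goes to $\ov t$. If $c=b$, then $p=0$ and $t$ goes to $1/\ov t$. This gives the groups in Theorem~\ref{t:B}(ii).

Finally, a real structure on $(\p^1)^3$ permutes the three projections, which correspond to the edges of the nef cone. If it fixes each of them, the form is a product of three conics. Otherwise it is the product of $\Res\p^1$ and a conic. The numbers $q$ and $r$ count the fixed projections with image $\p^1_\R$ and $C$, so they are invariants of the form. The other assertions are read off the factors.
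\end{proof}

\section{Forms of the bundles \texorpdfstring{$\cU_a^{b,c}$ and $\cV_b$}{U and V}}\label{s:UV}

\begin{lemma}\label{l:bundle}
Let $(S,B)$ be $\p^2$ with a line, or $\F_a$ with its negative section, where $a\geq1$. Let $q\colon X=\p(E)\to S$ be a $\p^1$-bundle over $\kk$ such that the class $-K_X-3q^*B$ is effective. Then every $\kk$-form of $X$ with a $\kk$-point is $\p(E')$, for a vector bundle $E'$ on $S$ with $\ov{E'}\simeq\alpha^*\ov E$ for some $\alpha\in\Aut(\ov S)$. If $\alpha^*\ov E\simeq\ov E$, the form is trivial.
\end{lemma}

\begin{proof}
Let $Z$ be the form and $\gamma\in\Gamma$. The images $f'$ under $\gamma$ of the fibers of $q$ are irreducible, are numerically equivalent, and cover $\ov X$. So they have nonnegative degree on effective divisors, and
\[
2=-K_X\cdot f'\geq3\,q^*B\cdot f'\geq0.
\]
Hence $q^*B\cdot f'=0$. A curve $f'$ that meets $q^{-1}(B)$ therefore lies in it, and is contracted by $q$ since $B^2\neq0$. By numerical equivalence, every $f'$ is contracted.

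Thus $\Gamma$ permutes the fibers, and $q$ descends to a morphism $q'\colon Z\to S'$ onto a form of $S$. As $S'$ has a $\kk$-point, we may take $S'=S$ by Proposition~\ref{p:ranktwo}. The identification $\ov Z=\ov X$ then covers some $\alpha\in\Aut(\ov S)$. The classes coming from $S$ and the canonical class span $\Pic(\ov X)_\Q$, so $\Gamma$ acts trivially on $\Pic(\ov X)$. By Lemma~\ref{l:cox}, $\cO_{\p(\ov E)}(1)$ comes from a line bundle $L$ on $Z$. Put $E'=(q'_*L)^\vee$. Then $Z=\p(E')$ and $\ov{E'}\simeq\alpha^*\ov E$.

If $\ov{E'}\simeq\ov E$, the isomorphisms form a nonempty Zariski open subset of $\Hom(E,E')\otimes_\kk\bk$. It has a $\kk$-point, because $\kk$ is infinite.
\end{proof}

Let $a,b\geq1$ and $c=a\ell+2$ with $0\leq\ell\leq b$. On $\F_a$, with coordinates $[y_0:y_1;z_0:z_1]$, let $B=\{y_0=0\}$, let $f$ be a fiber, and let $M=\cO(b,-c)$. In \cite{BFTa,TZ}, the bundle $\cU_a^{b,c}\to\F_a$ is obtained by gluing two copies of $\F_b\times\A^1$. On the affine coordinate $t$ of the fiber, the gluing is $t\mapsto z^c(t+y_0^\ell y_1^{b-\ell}/z)$, where $z=z_1/z_0$. In other words, $\cU_a^{b,c}=\p(E)$ for the extension
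\begin{equation}\label{e:ext}
0\to M\to E\to\cO\to0\qquad\text{with \v Cech cocycle }\ \frac{y_0^\ell\,y_1^{b-\ell}}{z_0z_1}.
\end{equation}
Let $\tau\colon\F_1\to\p^2$ contract $B$ to a point $p_0$. By definition, $\cV_b$ is the $\p^1$-bundle over $\p^2$ whose pull-back by $\tau$ is $\cU_1^{b,2}$.

\begin{proposition}\label{p:UV}
A $\kk$-form of $\cU_a^{b,c}$, or of $\cV_b$ with $b\geq2$, is trivial if it has a $\kk$-point.
\end{proposition}

\begin{proof}
On $X=\cU_a^{b,c}$, with the section $\Sigma=\p(M)$, we have
\begin{equation}\label{e:K}
-K_X=2\Sigma+q^*(M-K_{\F_a})=2\Sigma+(b+2)\,q^*B+a(b-\ell+1)\,q^*f.
\end{equation}
So Lemma~\ref{l:bundle} applies. Now $M(-\ell B)=\cO(b-\ell,-2)$, and
\[
H^1(\F_a,M(-\ell B))=\bigoplus_{i=0}^{b-\ell}H^1(\p^1,\cO(ai-2))
\]
is one-dimensional, generated by $y_1^{b-\ell}/(z_0z_1)$. The class of \eqref{e:ext} therefore spans the image of $H^1(M(-\ell B))\to H^1(M)$. Every $\alpha\in\Aut(\ov\F_a)$ preserves $B$ and $M$, hence this line. Thus $\alpha^*\ov E\simeq\ov E$, which settles the case of $\cU_a^{b,c}$.

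Pushing \eqref{e:K} forward to $\cV_b$ shows that $-K-(b+1)q^*\cO(1)$ is effective there, so Lemma~\ref{l:bundle} applies again. Write $\cV_b=\p(G)$, with $\tau^*G\simeq E\otimes N$. As $\tau^*G$ has degree $0$ on $B$ and $M\cdot B=-2$, we get $(M\otimes N)\cdot B=-1$. After twisting $G$, we may assume $M\otimes N=\cO(B)$, so that
\[
0\to\cO(B)\to\tau^*G\to\tau^*\cO(2-b)\otimes\cO(-B)\to0.
\]
The last bundle has no nonzero section, since $b\geq2$. So $H^0(G)$ is spanned by one section, which vanishes exactly at $p_0$.

For $E'$ and $\alpha$ as in the lemma, the section of $E'$ then vanishes exactly at $\alpha^{-1}(p_0)$, which is thus a $\kk$-point. After a change of coordinates over $\kk$, we may assume that $\alpha$ fixes $p_0$. Then $\alpha$ lifts to $\ov\F_1$, where it preserves $\ov E\otimes\ov N$ by the first part. Applying $\tau_*$ gives $\alpha^*\ov G\simeq\ov G$.
\end{proof}

\section{Real forms of the Schwarzenberger bundles}\label{s:S}

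Let $b\geq1$, and let $\kappa\colon\p^1\times\p^1\to\p^2=\p(V_2)$ send a pair of points to the quadratic form vanishing on them. By definition, $\cS_b=\p(\kappa_*\cO(-b-1,0))$. Twisting by $\cO_{\p^2}(b+1)$ and exchanging the two factors turns this bundle into $E=\kappa_*\cO(b+1,0)$. We have $H^0(E)=V_{b+1}$, and the fiber of $E$ at $[Q]$ is $V_{b+1}/QV_{b-1}$. Since $E$ has rank two,
\[
\cS_b\simeq\p(E^\vee)=\{([Q],[\lambda])\in\p(V_2)\times\p(V_{b+1}^*)\mid\lambda(QV_{b-1})=0\}.
\]
The hyperplane classes $H_1,H_2$ of the two factors form a basis of $\Pic(\cS_b)$.

\begin{proposition}\label{p:S}
Parts {\rm(iii)} and {\rm(iv)} of Theorem~\ref{t:B} hold.
\end{proposition}

\begin{proof}
Let $b\geq2$, and let $\Delta\subset\p(V_{b+1}^*)$ be the rational normal curve. The second projection maps the fiber over $[Q]$ onto the line spanned by the divisor $\{Q=0\}$ of $\Delta$. As $\deg\Delta\geq3$, a divisor of degree $d\leq4$ on $\Delta$ spans a $\p^{d-1}$. So two of these lines can meet only on $\Delta$. The second projection is therefore birational onto its image, and has positive-dimensional fibers exactly over $\Delta$.

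It follows that $H_1$ and $H_2$ span the nef cone, with $H_1^3=0<H_2^3$. So $\Aut^\pm(\cS_b)$ fixes $H_2$, acts faithfully on $\p(V_{b+1}^*)$, and preserves $\Delta$. The action on $\Delta$ is faithful, since $\Delta$ is irreducible and spans. Conversely, $\Aut^\pm(\p^1)$ acts on $\cS_b$ by construction. Thus $\Aut^\pm(\cS_b)=\Aut^\pm(\p^1)$, and Section~\ref{ss:line} gives the two forms and their groups.

The nontrivial form is given by $j$. If $b$ is odd, then $j^2=1$ on $V_2$ and on $V_{b+1}$, so the subbundle $E^\vee\subset V_{b+1}^*\otimes\cO$ descends to a vector bundle on $\p^2_\R$. If $b$ is even, then $j^2=-1$ on $V_{b+1}^*$, so $j$ preserves no line in it, and there is no real point.

Let $b=1$, so that $\cS_1\subset\p(V_2)\times\p(V_2^*)$ is the variety of flags in a plane. An element of $\Aut^\pm(\cS_1)$ permutes the two projections. If it preserves both, it is induced by its action on the plane. In particular, $\Autz(\cS_1)=\PGL_3$. A real structure on the plane comes from an antilinear map $A$ with $A^2=r\in\R$. Since $r^3=|\det A|^2>0$, we can rescale to $r=1$, and we get the trivial form.

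A real structure that exchanges the projections induces an antiregular isomorphism between the two planes. It has the form $[w]\mapsto[\beta(\,\cdot\,,w)]$, with $\beta$ sesquilinear and nondegenerate. Through it, $\cS_1$ becomes $\{([v],[w])\mid\beta(v,w)=0\}$, and the real structure becomes the exchange of $v$ and $w$. So $\beta(v,w)$ and $\ov{\beta(w,v)}$ are proportional, and a multiple of $\beta$ is Hermitian. The form is then the hypersurface $\beta(v,v)=0$ in $\Res\p^2$, with connected automorphism group $\PSU(\beta)$.

Up to sign and change of basis, there are two such $\beta$. The definite one gives no real point. For the other, $\beta(v,v)=2\operatorname{Re}(\ov{v_0}v_2)-|v_1|^2$, and the chart $v_0=1$ is $\{2\operatorname{Re}v_2=|v_1|^2\}\simeq\A^3_\R$.
\end{proof}

\section{Real forms of the Umemura quadric fibrations}\label{s:Q}

Put $q(x)=x_0^2+x_1^2+x_2^2$. Up to a linear change of the $x_i$, the threefold $\cQ_g$ is the hypersurface
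\[
q(x)=g(u)\,y^2
\]
in the $\p^3$-bundle over $\p^1$ with coordinates $[x:y;u]$, where $(x,y,u)\sim(\mu x,\mu\rho^{-n}y,\rho u)$ for $\mu,\rho\in\CC^*$. Let $\pi\colon\cQ_g\to\p^1$ be the projection.

\subsection{Separating the variables}
Let $\SO^\pm$ be the group generated by $\SO(q)$ and complex conjugation on $\CC^3$. Its action on the conic $q=0$ identifies it with $\Aut^\pm(\p^1)$. Let $\widetilde F^\pm$ be the group of linear automorphisms $M$ of $\CC^2$ with $g(Mu)=g(u)$ and antilinear ones with $g(Mu)=\ov{g(u)}$. Its scalars form the group $\mu_{2n}$ of $2n$-th roots of unity. Put $\widehat F^\pm=\widetilde F^\pm/\mu_n$, and write $\widetilde F,\widehat F$ for the linear parts. Any lift of an element of $F^\pm$ can be rescaled into $\widetilde F^\pm$, so there is an exact sequence
\begin{equation}\label{e:Fhat}
1\to\mu_{2n}/\mu_n\simeq\Z/2\Z\to\widehat F^\pm\to F^\pm\to1.
\end{equation}

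\begin{lemma}\label{l:autQ}
The group $\Aut^\pm(\cQ_g)$ consists of the pairs $(A,M)\in\SO^\pm\times\widehat F^\pm$ in which both maps are linear or both are antilinear. Such a pair sends $[x:y;u]$ to $[Ax:y;Mu]$ or to $[Ax:\ov y;Mu]$, respectively.
\end{lemma}

\begin{proof}
Let $L$ and $\Phi$ be the classes of $\{x_0=0\}$ and $\{u_0=0\}$. The hypersurface $\cQ_g$ has isolated singularities, so it is normal. The fibers of $\pi$ are integral, and the generic fiber is a smooth quadric whose discriminant is not a square. Hence $\Pic(\cQ_g)=\Z L\oplus\Z\Phi$. Both classes are base-point free, and neither is ample: $L$ is trivial on the curves where $y=0$ and $x$ is constant. Since $L^3=2n$ and $\Phi^3=0$, they are preserved by every isomorphism $\cQ_{g'}\to\cQ_g$ with $\deg g'=2n$.

As $\pi_*L=\cO^3\oplus\cO(n)$, we have
\[
H^0(\Phi)=\langle u_0,u_1\rangle,\qquad H^0(L-n\Phi)=\langle y\rangle,\qquad H^0(L)=\langle x_0,x_1,x_2\rangle\oplus yV_n.
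\]
So such an isomorphism is $[x:y;u]\mapsto[Ax+yp(u):ty;Mu]$, with $A,t,M$ invertible and $p\in V_n^3$. The equation of $\cQ_{g'}$ is the only relation of degree $2L$ up to a scalar, so
\[
q(Ax+yp(u))-t^2g(Mu)y^2=\lambda\,(q(x)-g'(u)y^2)
\]
for some $\lambda\in\CC$. The terms linear in $x$ give $p=0$. The quadratic terms give $q\circ A=\lambda q$, so that $A$ is a scalar times an element of $\SO(q)$, in a unique way because $3$ is odd. We use $\mu$ to make $A\in\SO(q)$ and $\rho$ to make $t=1$. Then $g\circ M=g'$, and the only freedom left is $\rho\in\mu_n$.

For regular automorphisms, take $g'=g$. An antiregular one is the conjugation of coordinates $\cQ_g\to\cQ_{\ov g}$ followed by an isomorphism, so take $g'=\ov g$.
\end{proof}

\subsection{Listing and counting the real structures}

\begin{proposition}\label{p:Q}
Theorem~\ref{t:C} holds.
\end{proposition}

\begin{proof}
Part (i) follows from Lemma~\ref{l:autQ} and \eqref{e:Fhat}, as $F$ is the stabilizer of the divisor of $g$.

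(ii) By the lemma, a real form amounts to a class of antilinear involutions $A\in\SO^\pm$ and, independently, a class of antilinear involutions $M\in\widehat F^\pm$. There are two classes of $A$, represented by $x\mapsto\ov x$ and $x\mapsto(\ov{x_0},-\ov{x_1},-\ov{x_2})$. On their fixed vectors, $q$ becomes $x_0^2\pm(x_1^2+x_2^2)$.

Let $M\in\widetilde F^\pm$ lift an antiregular involution $s\in F^\pm$. Then $M^2$ is a scalar in $\mu_{2n}$, and it is real because it commutes with $M$. So $M^2=1$ if $s$ is a reflection, and $M^2=-1$ if $s$ is antipodal. Hence both lifts of a reflection to $\widehat F^\pm$ are involutions. The lifts of an antipodal map are involutions exactly when $-1\in\mu_n$, that is, when $n$ is even.

An antilinear $M$ with $M^2=1$ can be written $M(Pv)=P\ov v$, with $P\in\GL_2(\CC)$ unique up to right multiplication by $\GL_2(\R)$. It lies in $\widetilde F^\pm$ if and only if $h=g\circ P$ is real, and the two corresponding forms are then $Z_h^\pm$. Conjugating $M$ by $\widetilde F$ multiplies $P$ on the left by the stabilizer of $g$. So the classes of such $M$ correspond bijectively to the $\GL_2(\R)$-classes of $h$. Passing to the quotient by $\mu_n$ identifies no further classes, since $\rho M\rho^{-1}=\rho^2M$ for $\rho\in\mu_{2n}$.

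(iii) On the chart $y=u_0=1$ of $Z_h^-$, the equation $(x_0+x_1)(x_0-x_1)=x_2^2+h$ can be solved for $x_0+x_1$. So $Z_h^-$ is rational. By the lemma, $\Autz(Z_h^\pm)$ is the product of the special orthogonal group of $x_0^2\pm(x_1^2+x_2^2)$ and a real form $T$ of $\widehat F^\circ$. If $F$ is infinite, $T$ is isogenous to the torus of $\PGL_{2,\R}$ that fixes the two roots of $h$. It is split exactly when these roots are real.

(iv) Suppose that $g$ has two roots. Their multiplicities $a,b$ are odd. If the roots of $h$ are real, $h$ is equivalent to $u_0^au_1^b$. Otherwise $a=b=n$, and $h$ is equivalent to exactly one of $\pm(u_0^2+u_1^2)^n$. An antipodal element of $F^\pm$ must exchange the roots, and then $n=a$ is odd. This gives the values $(1,0)$ and $(3,0)$.

Suppose that $F$ is finite. Fix an antiregular involution $s\in F^\pm$ and a lift $M$ of it. We must show that the two lifts of $s$ to $\widehat F^\pm$ form $\nu(s)$ conjugacy classes. They are conjugate if and only if a lift of some $\varphi\in F_s$ fails to commute with $M$ in $\widehat F^\pm$. Write this lift as $\rho\varphi_0$, with $\varphi_0\in\SL_2(\CC)$ and $\rho^{2n}\psi(\varphi)=1$. As $\psi(\varphi)$ is a root of unity, $|\rho|=1$.

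We have $M\varphi_0M^{-1}=\epsilon\varphi_0$ with $\epsilon=\pm1$, and we claim that $\epsilon=\epsilon_s(\varphi)$. If $s$ is a reflection, take coordinates in which $M$ is complex conjugation. For $\epsilon=1$ the matrix $\varphi_0$ is real, and preserves the two half-planes. For $\epsilon=-1$ the matrix $i\varphi_0$ is real of determinant $-1$, and exchanges them. If $s$ is antipodal, take coordinates in which $M=j$. Invertible matrices commuting with $j$ are quaternions and have positive determinant, so $i\varphi_0$ is not among them, and $\epsilon=1$.

The commutator of $M$ and $\rho\varphi_0$ is thus the scalar $\epsilon_s(\varphi)\ov\rho/\rho=\epsilon_s(\varphi)\rho^{-2}$. It lies in $\mu_n$ if and only if $\epsilon_s(\varphi)^n\psi(\varphi)=1$. So there are $\nu(s)$ classes. Summing over $s$, and recalling the two choices of $A$, gives $N$ and $N'$.
\end{proof}

\subsection{Two examples}
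In both examples $g$ has four roots of odd multiplicity, so $\cQ_g$ occurs in the list of maximal subgroups.

\begin{example}\label{x:existence}
Let $w=1+i$, and let $g$ have simple roots $0,\infty$, double roots $\pm1$, and triple roots $w,-1/\ov w$. Then $n=6$ and $j\in F^\pm$. An element of $F$ preserves each of the three pairs. The first two force it to be $z\mapsto\pm z^{\pm1}$, and the third then forces it to be the identity. So $F^\pm=\{1,j\}$ contains no reflection, and $g$ is not equivalent to a real binary form. Yet $\cQ_g$ has four real forms.
\end{example}

\begin{example}\label{x:quartic}
Let $g=u_0^4+u_1^4$. Then $n=2$, $F=D_4$ and $F^\pm=F\times\langle j\rangle$, with $\psi(z\mapsto iz)=-1$ and $\psi(z\mapsto1/z)=1$. The classes of reflections are those of $j\varphi$ with $\varphi(z)=-z$, $1/z$ and $i/z$. They have $\nu=1,2,1$, and $\nu(j)=1$. So $(N,N')=(4,2)$. There are $10$ real forms, whereas a standard $g$ with $F=D_4$ and $n$ even gives $16$.
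\end{example}

\section{Real forms of the remaining Fano threefolds}\label{s:fano}

\begin{proposition}\label{p:quadric}
Theorem~\ref{t:B}{\rm(v)} holds.
\end{proposition}

\begin{proof}
Let $H$ be a hyperplane section of $Q_3$ and $\sigma$ a real structure. The classes $2H=H+\sigma H$ and $3H=-K$ contain real divisors, hence so does $H$. The form is therefore a quadric in $\p^4_\R$, and its equation is unique up to a scalar and a linear change of coordinates. Sylvester's law gives the three signatures. The automorphism group is the projective orthogonal group, which in five variables is the special orthogonal group. A smooth quadric with a real point is rational, by projection from that point.
\end{proof}

Let $m\in\{2,3\}$. Give $V=V_{2m}$ its $\PGL_2$-invariant nondegenerate symmetric form $(\,,\,)$, and put
\[
X=\{U\in\Gr(m,V)\mid(\xi u,u')=0\text{ for all }\xi\in\mathfrak{sl}_2\text{ and }u,u'\in U\}.
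\]
We use the following known facts over $\CC$. The variety $X$ is a smooth irreducible threefold. It is the quintic del Pezzo threefold $Y_5$ for $m=2$ \cite[Section~7.1]{CS}, and the Mukai--Umemura threefold $X_{12}^{\rm MU}$ for $m=3$ \cite[Section~4]{Hit}. In both cases $\Aut(X)=\PGL_2$ \cite[Theorem~1.1.2]{KPS}.

Fix $U_0\in X$. The hyperplanes of $V$ that contain $U_0$ form a $\p^m$. On the open subset of $X$ where $U\cap U_0=0$, define $\varpi(U)=U+U_0\in\p^m$. Write a hyperplane as $W=U_0\oplus U_1$. The complements of $U_0$ in $W$ are the graphs of the maps $A\in\Hom(U_1,U_0)$. Since $(\xi Au,Au')=0$, such a graph belongs to $X$ if and only if
\begin{equation}\label{e:affine}
(\xi u,u')+(\xi Au,u')+(\xi u,Au')=0\qquad(\xi\in\mathfrak{sl}_2,\ u,u'\in U_1).
\end{equation}
These equations are affine-linear in $A$. So the nonempty fibers of $\varpi$, over any field, are affine spaces.

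\begin{lemma}\label{l:dominant}
For general $U_0\in X$, the map $\varpi$ is defined on a nonempty open set and is dominant.
\end{lemma}

\begin{proof}
If $U_1\in X$, the system \eqref{e:affine} is homogeneous. The dimension of its solution space, which is the fiber of $\varpi$ through $U_1$, is upper semicontinuous in the transverse pair $(U_0,U_1)\in X\times X$. So it suffices to find one pair for which this dimension is $3-m$.

Take weight vectors $v_{-m},\dots,v_m$ of $V$ and a basis of $\mathfrak{sl}_2$ such that
\[
\xi_0v_r=rv_r,\qquad\xi_+v_r=v_{r+1},\qquad\xi_-v_r=c_rv_{r-1},\qquad c_r=(m-r+1)(m+r),
\]
with $v_{m+1}=0$. We have $(v_r,v_t)\neq0$ exactly when $r+t=0$. So $U_1=\langle v_1,\dots,v_m\rangle$ and $U_0=\langle v_{-1},\dots,v_{-m}\rangle$ belong to $X$, and $A$ is determined by the numbers $a_{rt}=(Av_r,v_t)$ with $1\leq r,t\leq m$. Note that $a_{r,0}=a_{r,m+1}=0$. The system reads $(Au,\xi u')=(Au',\xi u)$, that is,
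\[
t\,a_{rt}=r\,a_{tr},\qquad a_{r,t+1}=a_{t,r+1},\qquad c_t\,a_{r,t-1}=c_r\,a_{t,r-1}\qquad(1\leq r<t\leq m).
\]
For $m=2$ it says $a_{21}=2a_{12}$ and $a_{22}=a_{11}=0$, which leaves one parameter. For $m=3$ it gives $a_{11}=a_{12}=a_{21}=a_{23}=a_{32}=a_{33}=0$, together with
\[
a_{31}=3a_{13},\qquad a_{13}=a_{22},\qquad6a_{22}=10a_{31}.
\]
Hence $A=0$.
\end{proof}

\begin{proposition}\label{p:fano}
Theorem~\ref{t:B}{\rm(vii)} holds.
\end{proposition}

\begin{proof}
The group $\Aut^\pm(\p^1)$ acts on $V$ and preserves $X$, so it equals $\Aut^\pm(X)$. Section~\ref{ss:line} gives the two forms and their groups. Each form is induced by a real structure on the vector space $V$.

Both forms have a real point. For the trivial one, take $\langle v_1,\dots,v_m\rangle$. For the other, let $G\subset\PSU(2)$ be the octahedral group if $m=2$, and the icosahedral group if $m=3$. A rotation of angle $\vartheta$ has trace $\sin((2m+1)\vartheta/2)/\sin(\vartheta/2)$ on $V$. The character tables then show that $V$ is the sum of two irreducible $G$-modules $U$ and $U'$, of dimensions $m$ and $m+1$, and that $U\not\simeq\mathfrak{sl}_2$. The module $\Lambda^2U$ is a line if $m=2$, and is isomorphic to $U$ if $m=3$. As $\mathfrak{sl}_2\simeq\mathfrak{sl}_2^*$ is irreducible, the equivariant map $\Lambda^2U\to\mathfrak{sl}_2^*$ given by $(\xi u,u')$ is zero. So $U\in X$. Moreover $jU=U$, because $j$ commutes with $G$.

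Since $X$ is smooth, the real points of each form are Zariski dense. We can therefore take $U_0$ real in Lemma~\ref{l:dominant}. Then $\varpi$ is a dominant map to $\p^m_\R$, and by \eqref{e:affine} its generic fiber is an affine space over $\R(\p^m)$. So the form is rational.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Combine Propositions \ref{p:ranktwo}, \ref{p:rankthree} and \ref{p:UV}. The last sentence holds because a rational variety over an infinite field has a rational point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Parts (i) and (ii) are in Proposition~\ref{p:rankthree}, and parts (iii) and (iv) in Proposition~\ref{p:S}. Parts (v), (vi) and (vii) are in Propositions \ref{p:quadric}, \ref{p:ranktwo} and \ref{p:fano}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C} and Corollary~\ref{c:table}]
The theorem is Proposition~\ref{p:Q}. Let $g$ be standard, so that $F^\pm$ is generated by $F$ and $z\mapsto\ov z$. As $\psi=1$, we have $\nu(s)=2$ unless $n$ is odd and $\epsilon_s\neq1$.

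For $A_l$, the antiregular elements are the reflections $z\mapsto\zeta\ov z$ with $\zeta^l=1$. If $l$ is odd, they form one class, with $F_s=1$. If $l$ is even, they form two classes, and $z\mapsto-z$ exchanges the sides of each circle.

For $D_l$ with $l$ odd, the classes of antiregular involutions are those of $z\mapsto\ov z$ and $z\mapsto1/\ov z$. In both cases $z\mapsto1/z$ exchanges the sides.

In the remaining cases $F^\pm=F\times\langle j\rangle$. The antiregular involutions are $j$ and the reflections $j\varphi$, where $\varphi\in F$ is a half-turn. The half-turns form $3,1,2,1$ classes in $D_l,E_6,E_7,E_8$ respectively. Each of them commutes with a half-turn of $F$ about a perpendicular axis, and the latter exchanges the sides of the circle of $j\varphi$. The table now follows from Theorem~\ref{t:C}(iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:max}]
We argue as in \cite{TZ}. A connected algebraic subgroup of $\Bir(Z)$ that strictly contains $\Autz(Z)$ has larger dimension. Its complexification is connected and strictly contains $\Autz(Z)_\CC=\Autz(Z_\CC)$, which is impossible.
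\end{proof}

\end{document}
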